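# Surfaces in the projective fourspace with few double points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two classical theorems restrict the smooth surfaces in $\mathbb P^4$: apart from the Veronese surface they are linearly normal (Severi), and in large degree they are of general type (Ellingsrud and Peskine). We show that both theorems fail to be circumvented by allowing few double points. A smooth surface of degree $d$ spanning at least $\mathbb P^5$, other than the Veronese surface, has at least $cd^2$ apparent double points. For surfaces not of general type we find the optimal asymptotic constant, which is $1/8$. The proofs use Zariski decomposition, the positivity of the normal bundle and Bogomolov's theorem.

## 1. Introduction

Hartshorne and Lichtenbaum conjectured that smooth rational surfaces in $\mathbb P^4$ have bounded degree. Ellingsrud and Peskine [11] proved this for all surfaces not of general type, and the bound was made explicit in [4] and lowered to $52$ in [8]. Abo and Schreyer [1] constructed rational examples of degree $12$.

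Every smooth surface $X\subset\mathbb P^N$ maps to $\mathbb P^4$ by a general projection, with a finite number $\delta$ of double points, its *apparent double points*. The result of [11] says that $\delta\neq0$ for rational surfaces of large degree. Severi's theorem [16] says that $\delta\ne0$ if $X$ lies in no $\mathbb P^4$ and is not the Veronese surface. We determine how large $\delta$ must be. The ground field is $\mathbb C$, and surfaces are connected.

**Theorem 1.1.** *There are constants $c,c'>0$ such that the following holds for every smooth surface $X\subset\mathbb P^N$ of degree $d$.*

*(a) If $X$ lies in no $\mathbb P^4$ and is not the Veronese surface, then $\delta\ge cd^2$.*

*(b) If $X$ is not of general type, then $\delta\ge d^2/8-c'd$.*

Both bounds have the right order. A smooth surface in the Segre threefold $\mathbb P^2\times\mathbb P^1\subset\mathbb P^5$, of bidegree $(x,y)$, has
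$$d=2x+y,\qquad \delta=\binom x2+\binom y2 .$$
For $y=1$ it is the plane blown up in the base points of a pencil, and $\delta=(d-1)(d-3)/8$. So the constant $1/8$ is optimal, already for rational surfaces.

The theorem of Ellingsrud and Peskine also extends to nodal surfaces which are not projections.

**Theorem 1.2.** *Let $X$ be a smooth projective surface not of general type. Let $\varphi:X\to\mathbb P^4$ be unramified and injective outside a finite set, with $\delta$ double points. If the degree $d$ is sufficiently large, then $\delta\ge d^2/18$.*

Ciliberto and Di Gennaro [5] proved the upper bound $\delta\le\binom{d-2}2$ for nondegenerate surfaces in $\mathbb P^N$, $N\geq5$. For the case $\delta=1$ see [6], and for lower bounds in terms of the codimension see [7]. Boundedness in other ambient varieties is studied in [3]. We know of no earlier lower bound quadratic in $d$. We do not improve the bound $52$, and the exact degree bound for smooth rational surfaces in $\mathbb P^4$ remains open. We also do not know the best value of $c$.

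We use two methods.

(1) The first follows the plan of [11] and [4]: find a hypersurface of small degree and bound $\chi(\mathcal O_X)$ from below. Their estimates allow the sectional genus to differ from its maximum by $O(d)$. We must allow a difference of order $d^2$, and we control it by Zariski decomposition.

(2) The second counts sections on the infinitesimal neighbourhoods of $X$, as in Hartshorne's work on ample normal bundles [13]. Together with the Bogomolov–Miyaoka–Yau inequality, it places a surface with few double points on a quadric. There we apply Bogomolov's theorem to the universal bundle, an idea of Dolgachev and Reider [9] and of Gross [12].

## 2. The methods

We use standard results on positivity and semistability from [15] and [14].

### 2.1. The normal bundle

Let $\varphi:X\to\mathbb P^r$, $r\in\{4,5\}$, be unramified and injective outside a finite set, of degree $d\ge4$ and sectional genus $\pi$. Let $H$ be the hyperplane class, $K$ the canonical class and $N$ the normal bundle. The bundle $N(-1)$ is globally generated. Put
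$$A=c_1(N(-1))=K+3H,\qquad a=A\cdot H=2\pi-2+2d,$$
$$\sigma=c_2(N(-1))=K^2-c_2(X)+4a-6d .$$
Then $A$ is nef, $d\le a\le d^2$, $K^2\le A^2$ and $0\le\sigma\le A^2$. The double point formula reads
$$d^2-2\delta=\sigma+a+d. \tag{1}$$
If $X$ is not of general type, then $K^2\le 9$ and $K^2-c_2(X)\le6$, so
$$\sigma\le 4a. \tag{2}$$
If $X$ is of general type, then $K^2\le3c_2(X)$. With Noether's formula we get, in all cases,
$$\sigma\le\tfrac23A^2+4a,\qquad 6\chi(\mathcal O_X)\le K^2+2a. \tag{3}$$

Let $L$ be ample and $G\cdot L>0$, and put $w(G)=\bigl(1-G^2L^2/(G\cdot L)^2\bigr)^{1/2}$. For every nef $P$, the Hodge index theorem gives
$$\left|G\cdot P-\frac{(G\cdot L)(P\cdot L)}{L^2}\right|\le w(G)\,\frac{(G\cdot L)(P\cdot L)}{L^2}. \tag{4}$$
If $G$ is nef, then $w(G)\le1$.

The *slopes* of a vector bundle with respect to $L$ are the numbers $c_1\cdot L/(\operatorname{rank}\cdot L^2)$ of its Harder–Narasimhan quotients. We list them in increasing order, each as often as the rank of the quotient.

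**Lemma 2.1.** *Let $\mathcal G$ be a nef vector bundle on $X$.*

*(i) If $\mathcal L\subset\mathcal G$ is saturated of rank one, then $P=c_1(\mathcal G/\mathcal L)$ is nef and $c_2(\mathcal G)\le c_1(\mathcal G)\cdot P$.*

*(ii) If $\mathcal G$ has rank three and slopes $\mu_1\le\mu_2\le\mu_3$, then $c_2(\mathcal G)\le12\mu_2\mu_3L^2$.*

*Proof.* (i) On a blow-up of $X$ the saturation of $\mathcal L$ is a subbundle. The quotient $\mathcal Q$ is nef, and $P'=c_1(\mathcal Q)$ pushes forward to $P$. Since $c_2(\mathcal Q)\le P'^2$,
$$c_2(\mathcal G)=(c_1(\mathcal G)-P')\cdot P'+c_2(\mathcal Q)\le c_1(\mathcal G)\cdot P.$$
(ii) If $\mu_2=\mu_3$, use $c_2\le c_1^2\le9\mu_3^2L^2$. Otherwise apply (i) to the maximal destabilizing subsheaf. Then $P\cdot L\le2\mu_2L^2$ and $c_1(\mathcal G)\cdot L\le3\mu_3L^2$, and (4) applies. ∎

### 2.2. Zariski decomposition of a hyperplane section

In this subsection $r=4$. Let $Y=\{F=0\}$ be a hypersurface of least degree $s$ containing $\varphi(X)$. Comparing $\binom{m+4}4$ with $h^0(\mathcal O_X(m))\le(m+1)(1+md/2)$ gives $s\le\lceil\sqrt{12d}\,\rceil$.

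The partial derivatives of $F$ do not all vanish on $X$, so they define a nonzero map $N(-1)\to\mathcal O_X(s-1)$. Let $P$ be the moving part of the linear system they span on $X$. Lemma 2.1 and (1) give
$$\sigma\le A\cdot P\le(s-1)a,\qquad d^2-2\delta\le sa+d. \tag{5}$$

A general hyperplane cuts $\varphi(X)$ in a smooth curve $C$. It cuts $Y$ in an integral surface which is smooth at the general point of $C$. Let $S$ be the normalization of this surface. On $S$ we use Mumford's rational intersection theory, that is, we pull back Weil divisors numerically to a resolution. Distinct irreducible curves have nonnegative intersection, and (4) holds with $L=H$. Define $\varepsilon\ge0$ by
$$C^2=(1-\varepsilon)\,d^2/s ,$$
so that $w(C)=\sqrt\varepsilon$.

**Lemma 2.2.** *We have $2\pi-2-(s-4)d\le C^2\le2\pi-2+3d$. In particular*
$$a\le d^2/s+4d^{3/2}, \tag{6}$$
*and $a=(1-\varepsilon)d^2/s+O(d)$ if $s$ is bounded.*

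*Proof.* On the minimal resolution of $S$ the canonical class is $(s-4)H-\Delta$. Here $\Delta$ is effective and does not contain the strict transform $\tilde C\cong C$. Adjunction and $\tilde C^2\le C^2$ give the first inequality.

Now project $S$ to $\mathbb P^2$ from a general point. The image of $C$ has $\binom{d-1}2-\pi$ nodes. It pulls back to $C+C'$, where $C'$ does not contain $C$. Each node gives two points of $C\cap C'$, at which $S$ is smooth. Hence $C^2=d^2-C\cdot C'\le 2\pi-2+3d$. ∎

**Proposition 2.3.** *Suppose that $s\ge2$ and $\varepsilon\le1$. Then*
$$\chi(\mathcal O_X)\ge\frac{d^3}{12s^2}\left(2-3s\varepsilon-6\varepsilon^{3/2}\right)-O(d^2),$$
*where the implied constant depends only on $s$.*

*Proof.* Put
$$u_0=(1+\sqrt\varepsilon)\,d/s,\qquad u_1=d-(1-\sqrt\varepsilon)\,d/s ,$$
so that $u_0\le u_1\le d$. For $u>u_0$ the class $uH-C$ has positive square and positive degree, so it is big.

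We claim that $u_1H-C$ is nef. It is nonnegative on $C$ because $C^2\le d^2/s$. Let $B\ne C$ be an irreducible curve on $S$, whose image $\bar B\subset\mathbb P^3$ has degree $b\le H\cdot B$. A general cone over $\bar B$ cuts out a divisor $Z+\Phi\sim bH$ on $S$, where $Z\ge B$ is the part lying over $\bar B$.

The cones have no base points outside $\bar B$, so $\Phi$ is nef. Moreover $Z\cdot H$ is $b$ times the multiplicity of the surface along $\bar B$, which is at most $s-1$. Thus $\Phi\cdot H\ge b$. By (4),
$$C\cdot B\le C\cdot Z=bd-C\cdot\Phi\le bd-(1-\sqrt\varepsilon)\,bd/s=bu_1 .$$
This proves the claim.

When $uH-C$ is pseudoeffective, write $uH-C=P_u+N_u$ for its Zariski decomposition. Otherwise put $P_u=0$. Define
$$\psi(u)=su-P_u\cdot H .$$
Up to the pseudoeffective threshold, which lies between $d/s$ and $u_0$, we have $\psi(u)=su$. Beyond it $\psi(u)=d+N_u\cdot H$. This is nonincreasing, and it equals $d$ for $u\ge u_1$.

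The volume of $uH-C$ has derivative $2P_u\cdot H$ [2], and equals $su^2-2du+C^2$ for $u\ge u_1$. Integration gives
$$\int_0^d(d-\psi(u))\,du=C^2/2. \tag{7}$$

Let $h_C$ be the Hilbert function of $C\subset\mathbb P^3$, and put $c_n=h_C(n)-h_C(n-1)$. By Castelnuovo's regularity bound, $c_n=d$ for $n\ge d$. Hence $\pi=\sum_{n\ge1}(d-c_n)$.

For large $m$ we have $\chi(\mathcal O_X(m))\ge1+\sum_{n=1}^m h_C(n)$, because $h^0(\mathcal O_X(m))$ is at least the Hilbert function of $\varphi(X)$. Also $\chi(\mathcal O_X(m))=\chi(\mathcal O_X)+\sum_{n=1}^m\chi(\mathcal O_C(n))$. Therefore
$$\chi(\mathcal O_X)\ge1+\sum_{n\ge1}(n-1)(d-c_n). \tag{8}$$

Restrict the forms of degree $n$ vanishing on $C$ to a general plane section of $Y\cap\mathbb P^3$, and call the resulting space $V_n$. Then $c_n=sn-\dim V_n+O(1)$. Such a form either vanishes on $S$ or has divisor at least $C+N_n$. So $\dim V_n\le P_n\cdot H+1$, which means
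$$c_n\ge\psi(n)-O(1).$$
The function $\psi$ has total variation $O(d)$. Hence (7) and Lemma 2.2 give $\sum_{n=1}^d(c_n-\psi(n))=O(d)$. It follows that $\sum_{n=1}^d|c_n-\psi(n)|=O(d)$, and (8) becomes
$$\chi(\mathcal O_X)\ge\int_0^du\,(d-\psi(u))\,du-O(d^2).$$

The interval $[0,d/s]$ contributes $d^3/6s^2$. On $[d/s,d]$ the function $\psi-d$ is nonnegative, and by (7) its integral is $\varepsilon d^2/2s$. It is nonincreasing beyond $u_0$ and zero beyond $u_1$. So its centre of mass is at most
$$(u_0+u_1)/2=d\left(1/2+\sqrt\varepsilon/s\right).$$
The assertion follows. ∎

### 2.3. Counting sections

**Lemma 2.4.** *Let $\mathcal G$ be a vector bundle of rank $k$ on $X$, with positive slopes $\nu_1\le\dots\le\nu_k$ with respect to an ample line bundle $L$. Put $h_j(T)=h^0(\operatorname{Sym}^j\mathcal G^*\otimes L^T)$. For $T\to\infty$ and fixed $\kappa>0$,*
$$\sum_{j\ge0}h_j(T)\le\frac{(1+o(1))\,L^2\,T^{k+2}}{(k+2)!\,\nu_1\cdots\nu_k},\qquad \sum_{j\le\kappa T}h_j(T)\le\frac{(\kappa+o(1))\,L^2\,T^{k+2}}{(k+1)!\,\nu_2\cdots\nu_k}.$$

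*Proof.* By the theorem of Mehta and Ramanathan, the Harder–Narasimhan filtration of $\mathcal G$ restricts to that of $\mathcal G|_D$ for a general $D\in|lL|$ with $l$ large and fixed. Then $\operatorname{Sym}^j\mathcal G^*|_D$ is filtered by semistable bundles. Their slopes, in the usual sense on a curve and counted with rank, are $-lL^2(J\cdot\nu)$ for $J\in\mathbb N^k$ with $|J|=j$.

On a curve, a semistable bundle of slope $\mu$ has no sections if $\mu<0$, and at most $\operatorname{rank}\cdot(\mu+1)$ otherwise. Filter the sections on $X$ by their order along $D$. Each $J$ with $J\cdot\nu\le T$ then contributes at most $L^2(T-J\cdot\nu)^2/2+O(T)$, and the other $J$ contribute nothing.

Summing over all $J$ gives the first estimate. For the second, sum over $J_1\le\kappa T$ and drop the term $J_1\nu_1$. ∎

## 3. Proofs of the theorems

The argument has four steps:

1. Bound the number of double points of a surface not of general type in $\mathbb P^4$.
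2. Find the optimal constant for projections of such surfaces.
3. Show that an arbitrary surface in $\mathbb P^5$ with few apparent double points lies on a quadric.
4. Exclude the quadrics.

### 3.1. Nodal surfaces not of general type

Let $X$ be not of general type and let $d$ be large. If $s=1$, then $\varphi$ is an embedding in $\mathbb P^3$, since the double locus of an unramified map to $\mathbb P^3$ has no isolated points. This forces $d\le4$. So $s\ge2$.

By (3) we have $\chi(\mathcal O_X)\le O(d^2)$. For $s\le6$, Proposition 2.3 therefore gives $3s\varepsilon+6\varepsilon^{3/2}\ge2-O(1/d)$. Substituting numerical values, we find for large $d$ that
$$\varepsilon>0.115\quad\text{if }s\le5,\qquad \varepsilon>0.1\quad\text{if }s=6. \tag{9}$$

*Proof of Theorem 1.2.* If $s\ge6$, then (1), (2) and (6) give
$$2\delta\ge d^2-5a-d\ge d^2/6-O(d^{3/2}).$$
If $s\le5$, then (5) and Lemma 2.2 give $2\delta\ge\varepsilon d^2-O(d)$. In both cases $2\delta\ge d^2/9$ for large $d$. ∎

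### 3.2. The optimal constant

A smooth surface in $\mathbb P^N$, $N>5$, projects isomorphically to $\mathbb P^5$ without changing $\delta$. From now on $X\subset\mathbb P^5$ is nondegenerate. The symbols $Y,s,S,C,\varepsilon$ refer to its general projection to $\mathbb P^4$.

**Lemma 3.1.** *If $d>s^3$, then $X$ lies on a nondegenerate threefold $W\subset\mathbb P^5$ of degree $s$ whose general projection is $Y$. It is smooth at the general point of $X$.*

*Proof.* Two general centres of projection give two distinct irreducible cones of degree $s$ containing $X$. So $X$ lies on a threefold $W$ of degree at most $s^2$. If the general projection of $W$ were not $Y$, Bézout's theorem would give $d\le s^3$. The map $W\to Y$ is finite and birational, and $Y$ is smooth at the general point of $\varphi(X)$. ∎

We call $W$ a *scroll* if it is swept out by a one-dimensional family of planes. We need a classical fact that goes back to Del Pezzo (see [6]): a nondegenerate threefold in $\mathbb P^5$ which meets its general tangent space in a surface is a scroll.

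**Lemma 3.2.** *If $s\le6$, $d$ is large and $W$ is not a scroll, then $\sigma\le(s-2)a$.*

*Proof.* The smooth points $x\in W$ with $\dim(T_xW\cap W)\ge2$ lie in a proper closed subset. Its degree is bounded, since $W$ varies in a bounded family. So the general point of $X$ is not among them.

Let $\mathcal C\subset N^*(1)$ be the saturated subsheaf of rank two given, at a general $x\in X$, by the linear forms vanishing on $T_xW$. Outside a finite set it is a subbundle, and it defines a three-space $\Lambda_x$ for each $x$. The set of pairs $(x,o)\in X\times W$ with $o\in\Lambda_x$ has dimension at most three. Hence, for general $o\in W$, evaluation at $o$ is a map $\mathcal C\to\mathcal O_X$ with finitely many zeros. Its kernel is $\det\mathcal C$.

The cone over $W$ with vertex $o$ is a hypersurface $\{G=0\}$ of degree at most $s-1$. Some partial derivative of $G$ is nonzero on $W$, and hence on $X$, because $d>s^2$. The differential of $G$ is a section of $\mathcal C(\deg G-1)$ killed by evaluation at $o$. So $(s-2)H+c_1(\mathcal C)$ is effective. Now apply Lemma 2.1 to the kernel of $N(-1)\to\mathcal C^*$. ∎

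*Proof of Theorem 1.1 (b).* Surfaces in $\mathbb P^4$ not of general type have bounded degree by Theorem 1.2. So we may take $X\subset\mathbb P^5$ nondegenerate, with $d$ large and $\delta<d^2/8$. By (1) and (2),
$$a>\tfrac3{20}d^2-d .$$
Then $s\le6$ by (6), and $s\ge3$ by Lemma 3.1. We must show that $\sigma+a\le\frac34d^2+O(d)$.

For $s=6$ this follows from (2) and (9), since $\frac56\cdot\frac9{10}=\frac34$. Let $s\le5$, and suppose first that $W$ is not a scroll. Lemmas 3.2 and 2.2 give
$$\sigma+a\le\frac{s-1}s(1-\varepsilon)d^2+O(d).$$
This suffices for $s\le4$, and by (9) also for $s=5$.

Suppose now that $W$ is a scroll. Only one plane of the family passes through a general point of $W$. Otherwise any two of the planes would meet in a line, so they would all lie in a $\mathbb P^3$ or all contain a fixed line. Thus $W$ is the birational image of a $\mathbb P^2$-bundle $\mathbb B$ over a curve of bounded genus.

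Let $f$ be the class of a fibre, and let $\tilde X\equiv kH+bf$ be the strict transform of $X$. Then $0<k\le d$ and $d=ks+b$. Put $\kappa=ks/d$. The general hyperplane section of $\tilde X$ is isomorphic to that of $X$. Adjunction and Riemann–Roch on $\mathbb B$ give
$$sa=\kappa(2-\kappa)d^2+O(d),\qquad \chi(\mathcal O_{\tilde X})=\frac{\kappa^2(3-2\kappa)}{6s^2}\,d^3+O(d^2).$$
The lower bound for $a$ yields $\kappa>1/5$. The map $\tilde X\to X$ is birational and $X$ is smooth, so the Leray spectral sequence gives
$$\chi(\mathcal O_{\tilde X})\le\chi(\mathcal O_X)\le O(d^2).$$
Hence $\kappa\ge3/2-O(1/d)$, and $sa\le\frac34d^2+O(d)$. By (5), $\sigma+a\le sa$. ∎

### 3.3. Reduction to quadrics

Suppose that Theorem 1.1 (a) is false. By Severi's theorem, $\delta\ge1$ for the surfaces in question. So there is a sequence of smooth nondegenerate surfaces $X\subset\mathbb P^5$ with
$$d\to\infty,\qquad \sigma+a=(1-o(1))\,d^2. \tag{10}$$
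We pass to subsequences freely.

**Proposition 3.3.** *In such a sequence $a=o(d^2)$. Hence $\sigma=(1-o(1))d^2$.*

*Proof.* Otherwise we may assume, by (6), that $s$ is constant. Then (5) and (10) give $\varepsilon\to0$. Proposition 2.3 and (3) give
$$A^2\ge(1-o(1))\,d^3/s^2=(1-o(1))\,a^2/d ,$$
so $w(A)\to0$.

By Lemma 3.1, the general plane section of $Y$ is a projection of a nondegenerate space curve of the same degree. It is therefore singular, and $Y$ is singular along a surface. So the moving part $\Pi$ of the system spanned on $S$ by the partial derivatives of $F$ satisfies $\Pi\cdot H\le s(s-1)-1$.

Let $P$ be as in (5). Then $P\cdot H$ is the degree of the moving part of the same system on $C$. So (4) gives
$$P\cdot H\le C\cdot\Pi\le(1+\sqrt\varepsilon)\,(s^2-s-1)\,d/s .$$
Applying (4) on $X$, we get
$$\sigma\le A\cdot P\le(1+o(1))(s^2-s-1)\,d^2/s^2 .$$
Thus $\sigma+a\le(1-1/s^2+o(1))d^2$, contrary to (10). ∎

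**Proposition 3.4.** *Almost all surfaces in the sequence lie on a quadric.*

*Proof.* Let $Z=\{G=0\}\subset\mathbb P^5$ be a hypersurface of least degree $m$ containing $X$.

We first show that $m$ is bounded. Let $\mu_1\le\mu_2\le\mu_3$ be the slopes of $N$ with respect to $H$. They are at least $1$. Let $I$ be the homogeneous ideal of $X$. By [10], the symbolic power $I^{(3l)}$ is contained in $I^l$ for all $l$. So a nonzero form of degree $T$ vanishes along $X$ to order at most $3T/m+2$.

Filter the forms of degree $T$ by this order. The $j$-th quotient embeds in $H^0(\operatorname{Sym}^jN^*(T))$. The second estimate of Lemma 2.4 gives
$$\frac1{120}\le\frac3m\cdot\frac d{24\mu_2\mu_3}.$$
Lemma 2.1 gives $\sigma\le c_2(N)\le12\mu_2\mu_3d$. Hence $m\le180\,d^2/\sigma$, which is bounded.

Next we count on $Z$. The differential $dG:N\to\mathcal O_X(m)$ is nonzero. Let $N'$ be its kernel and $D$ the divisorial part of its zero scheme. Then $D\cdot H\le(m-1)d$. Put $\mathcal E=N'(-D)$.

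The derivations
$$\theta_{il}=\frac{\partial G}{\partial x_i}\frac{\partial}{\partial x_l}-\frac{\partial G}{\partial x_l}\frac{\partial}{\partial x_i}$$
act on the coordinate ring of $Z$. Their images in $N(m-2)$ are the contractions with $dG$ of a set of generators of $\Lambda^2N(-2)$. So they generate $\mathcal E(m-2)$ outside a finite set.

Suppose that a form of degree $T$ on $Z$ has order $j$ at the general point of $X$, where $Z$ is smooth. Its leading term is a rational section of $\operatorname{Sym}^jN'^*(T)$. Applying $j$ of the derivations to the form gives a polynomial. Hence the leading term is a regular section of $\operatorname{Sym}^j\mathcal E^*(T)$.

Let $\nu_1\le\nu_2$ be the slopes of $\mathcal E$. We have $h^0(\mathcal O_Z(T))\sim mT^4/24$, so Lemma 2.4 gives
$$m\,\nu_1\nu_2\le d\qquad\text{whenever }\nu_1>0. \tag{11}$$

Put $t=a/d$ and $w=w(A)$, so that $A^2=(1-w^2)t^2d$. We have $\nu_1+\nu_2=t+O(1)$. Also $t=o(d)$ by Proposition 3.3, and $t\to\infty$ because $\sigma\le t^2d$. From (3),
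$$\sigma\le(1+o(1))\,\tfrac23(1-w^2)\,t^2d. \tag{12}$$
We claim that $\nu_1\to\infty$ and
$$\sigma\le\left(\tfrac83+o(1)\right)\nu_1\nu_2d. \tag{13}$$
If $\nu_1=\nu_2$, this follows from (12).

If $\nu_1<\nu_2$, twist the destabilizing line bundle of $\mathcal E$ by $\mathcal O_X(-1)$ and saturate it in $N(-1)$. The quotient has degree at most $(\nu_1+O(1))d$. Lemma 2.1 and (4) give
$$\sigma\le(1+w)\,t\,(\nu_1+O(1))\,d .$$
Since $t=o(d)$, this forces $\nu_1\to\infty$. Put $y=\nu_1/(\nu_1+\nu_2)\le1/2$. Together with (12) we obtain
$$\sigma\le(1+o(1))\,t^2d\,\min\left\{y(1+w),\ \tfrac23(1-w^2)\right\}.$$
The minimum is at most $\frac83y(1-y)$. Indeed, if the first entry exceeds this value, then $w>(5-8y)/3>0$. The second entry is then less than
$$\tfrac{32}{27}(4y-1)(1-y)\le\tfrac83y(1-y).$$
This proves (13).

Now (11) and (13) give $\sigma\le(8/(3m)+o(1))d^2$. By Proposition 3.3, $m=2$. ∎

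### 3.4. Surfaces on quadrics

Let $Q$ be a quadric containing $X$. It has rank at least three, because $X$ is nondegenerate.

**Lemma 3.5.** *If $Q$ is singular, then $\sigma\le d^2/2+O(a)$.*

*Proof.* We choose a resolution $\mathbb B\to Q$ in which the strict transform $\tilde X$ satisfies $\tilde X^2\le d^2/2$ and $\tilde X^2=K^2-c_2(X)+O(a)$. The lemma then follows from the definition of $\sigma$.

Suppose that $Q$ has rank five. Let $\mathbb B$ be the blow-up of the vertex, with exceptional divisor $E$. The orthogonal classes $H^2$ and $E^2$ span $H^4(\mathbb B,\mathbb Q)$ and have squares $2$ and $-2$. So $\tilde X^2\le d^2/2$. The surface $\tilde X$ is $X$ or its blow-up in one point. The Chern classes of $\mathbb B$ are polynomials in $H$ and $E$, so the self-intersection formula gives the second relation.

Suppose that $Q$ has rank three or four. A pencil of three-spaces on $Q$ gives a resolution $\mathbb B\subset\mathbb P^5\times\mathbb P^1$. It is a $\mathbb P^3$-bundle, with fibre class $f$. The orthogonal classes $H^2$ and $H(H-2f)$ span $H^4(\mathbb B,\mathbb Q)$ and have squares $2$ and $-2$. Again $\tilde X^2\le d^2/2$.

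Here $\tilde X$ is the graph of a pencil on $X$, whose moving part $\Phi$ is nef with $H-\Phi$ effective. So $\tilde X$ is a divisor of class $\Phi+f$ in $X\times\mathbb P^1$, and in particular a local complete intersection. Therefore $\tilde X^2$ is the part of degree two of
$$\frac{c(T_{\mathbb B})\,(1+\Phi+f)}{c(T_X)\,(1+2f)}$$
on $\tilde X$. Apart from $K^2-c_2(X)$, its terms are fixed multiples of $K\cdot H$, $K\cdot\Phi$, $H^2$, $H\cdot\Phi$ and $\Phi^2$. All of these are $O(a)$. ∎

*Last step in the proof of Theorem 1.1.* By Propositions 3.3 and 3.4 and Lemma 3.5, the surfaces of our sequence lie on a smooth quadric $Q$. We identify $Q$ with the Grassmannian of lines in $\mathbb P^3$.

Let $(b,b')$ be the bidegree of $X$, with $0\le b\le b'$ and $b+b'=d$. Then
$$b^2+b'^2=c_2(N_{X/Q})=\sigma+O(a)=(1-o(1))d^2 ,$$
so $b=o(d)$.

Choose the identification so that the universal quotient bundle $\mathcal U$ has $c_2(\mathcal U|_X)=b$. Since $c_1(\mathcal U)=H$ and $d>4b$, Bogomolov's theorem gives an exact sequence
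$$0\to\mathcal O_X(H-M)\to\mathcal U|_X\to\mathcal I_\Gamma(M)\to0$$
with $\Gamma$ finite and $2M\cdot H<d$. As $\mathcal U$ is globally generated, $M$ is nef. We have
$$M\cdot H-M^2\le b,\qquad M^2\le(M\cdot H)^2/d\le M\cdot H/2 .$$
Hence $M\cdot H\le2b=o(d)$.

The quotient lifts $X^\circ=X\setminus\Gamma$ to the five-dimensional flag variety $\mathbb F=\mathbb P(\mathcal U)\subset Q\times\mathbb P^3$. The hyperplane class of $\mathbb P^3$ restricts to $M$. If $M\cdot H=0$, all lines of $X$ pass through one point and $X$ is a plane. So $M\cdot H>0$. Put
$$\lambda=\lceil d/(M\cdot H)\rceil\to\infty,\qquad L=H+\lambda M .$$
On $X$ we have $L^2\le9d$. On $\mathbb F$ the class $L$ is ample, and $L^5\ge10\lambda^3H^2M^3=10\lambda^3$.

The normal bundle of $X^\circ$ in $\mathbb F$ extends to a vector bundle $\hat N$ on $X$. It is globally generated on $X^\circ$, so it is nef. There is a left exact sequence
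$$0\to\mathcal O_X(2M-H)\to\hat N\to N_{X/Q}$$
whose last map has finite cokernel. Therefore
$$c_2(\hat N)\ge c_2(N_{X/Q})+(2M-H)\cdot c_1(N_{X/Q})\ge\sigma-O(a). \tag{14}$$

Let $\mu_1\le\mu_2\le\mu_3$ be the slopes of $\hat N$ with respect to $L$. The tangent bundle of $\mathbb F$ is an extension of a quotient of $\mathcal O(M)^4$ by a quotient of $\mathcal O(H-M)^4$. Since $M\cdot L\ge d/\lambda$ and $(H-M)\cdot L\ge d/2$, it follows that
$$\mu_1\ge\frac1{9\lambda}.$$

Filter $H^0(\mathbb F,L^T)$ by the order of vanishing along $X^\circ$. The leading terms extend across $\Gamma$, so Lemma 2.4 gives $10\lambda^3\mu_1\mu_2\mu_3\le9d$. Thus $\mu_2\mu_3\le 9d/\lambda^2$. By Lemma 2.1,
$$c_2(\hat N)\le12\mu_2\mu_3\cdot9d=O(d^2/\lambda^2)=o(d^2).$$
This contradicts (14) and Proposition 3.3, and proves part (a). ∎

## References

[1] H. Abo and F.-O. Schreyer, *Exterior algebra methods for the construction of rational surfaces in the projective fourspace*, arXiv preprint (2005).

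[2] T. Bauer, A. Küronya and T. Szemberg, *Zariski chambers, volumes, and stable base loci*, J. Reine Angew. Math. **576** (2004), 209–233.

[3] V. Beorchia, C. Ciliberto and V. Di Gennaro, *Canonical map of low codimensional subvarieties*, arXiv:math/0403205.

[4] R. Braun and G. Fløystad, *A bound for the degree of smooth surfaces in $\mathbb P^4$ not of general type*, Compositio Math. **93** (1994), 211–229.

[5] C. Ciliberto and V. Di Gennaro, *Plücker–Clebsch formula in higher dimension*, arXiv:1001.4874.

[6] C. Ciliberto, M. Mella and F. Russo, *Varieties with one apparent double point*, J. Algebraic Geom. **13** (2004), 475–512.

[7] C. Ciliberto and F. Russo, *Varieties with minimal secant degree and linear systems of maximal dimension on surfaces*, Adv. Math. **200** (2006), 1–50.

[8] W. Decker and F.-O. Schreyer, *Non-general type surfaces in $\mathbb P^4$: some remarks on bounds and constructions*, J. Symbolic Comput. **29** (2000), 545–582.

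[9] I. Dolgachev and I. Reider, *On rank 2 vector bundles with $c_1^2=10$ and $c_2=3$ on Enriques surfaces*, Lecture Notes in Math. **1479**, Springer (1991), 39–49.

[10] L. Ein, R. Lazarsfeld and K. Smith, *Uniform bounds and symbolic powers on smooth varieties*, Invent. Math. **144** (2001), 241–252.

[11] G. Ellingsrud and C. Peskine, *Sur les surfaces lisses de $\mathbb P^4$*, Invent. Math. **95** (1989), 1–11.

[12] M. Gross, *The distribution of bidegrees of smooth surfaces in $\mathrm{Gr}(1,\mathbb P^3)$*, Math. Ann. **292** (1992), 127–147.

[13] R. Hartshorne, *Cohomological dimension of algebraic varieties*, Ann. of Math. **88** (1968), 403–450.

[14] D. Huybrechts and M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, second edition, Cambridge University Press (2010).

[15] R. Lazarsfeld, *Positivity in Algebraic Geometry I, II*, Springer (2004).

[16] F. Severi, *Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti*, Rend. Circ. Mat. Palermo **15** (1901), 33–51.
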